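\documentclass[a4paper,notitlepage]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[british]{babel}
\usepackage[margin=3.6cm]{geometry}
\usepackage{amssymb,mathtools,amsthm,paralist}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Rep}{\mathrm R}
\newcommand{\K}{\mathrm K}
\renewcommand{\H}{\mathrm H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\title{An obstruction to symmetric souls over\\ simply connected Lie groups}
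\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand{\abstractname}{}
\begin{abstract}
  We study metrics of non-negative sectional curvature on vector bundles over
  simply connected compact Lie groups, for bundles that come from the higher
  Tor-groups in Hodgkin's description of K-theory. We exhibit a bundle over
  \(\SU(3)\) such that, for every complete non-negatively curved metric on any
  of its stabilizations, every compact connected group of isometries fixes a
  soul pointwise. The obstruction depends neither on the metric of the soul nor
  on a choice of action, and eight is the lowest dimension of a simply
  connected homogeneous space over which this can happen. The method also
  separates non-negative from almost non-negative curvature, in the presence of
  symmetry, on a closed simply connected manifold.
\end{abstract}

Let \(M\) be a closed manifold of non-negative sectional curvature, and let \(E\)
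be the total space of a real vector bundle over \(M\). The stable converse soul
question asks whether \(E\times\RR^k\) carries a complete metric of non-negative
curvature for some \(k\). When \(M\) is simply connected, no obstruction is
known. We give an obstruction to all metrics whose isometries move the soul.

\begin{thm}\label{thm:main}
  Let \(G\) be \(\SU(3)\) or \(\SU(2)^4\), and let \(E\) be a real vector bundle
  over \(G\) whose rational Pontryagin class in degree \(\dim G\) is non-zero.
  Then, for every \(k\geq 0\) and every complete metric of non-negative
  curvature on \(E\times\RR^k\), every compact connected group of isometries
  fixes a soul pointwise.
\end{thm}

The metric and the smooth structure of the soul are not prescribed. Neither is
the action, and a single circle is enough for the theorem to apply. Two lines of
earlier work lead to this statement.

The first is the K-theory of homogeneous spaces and biquotients. Extending a
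theorem of Pittie and Steinberg, Zibrowius proved:

\begin{thm*}[Zibrowius \cite{Z}]
  Let \(G\) be compact and connected with torsion-free fundamental group. Let
  \(H_1\) and \(H_2\) be closed connected subgroups such that \(H_1\) meets every
  conjugate of \(H_2\) trivially, and put
  \(c:=\rank G-\rank H_1-\rank H_2\). Then
  \(\Tor_i^{\Rep G}(\Rep H_1,\Rep H_2)=0\) for \(i>c\). If \(c\leq 1\), then
  \(\K^0(H_1\backslash G/H_2)\cong \Rep H_1\otimes_{\Rep G}\Rep H_2\).
\end{thm*}

The geometric interest of the last assertion is that bundles associated with
representations are non-negatively curved. Over a homogeneous space \(G/H\) with
\(c\leq 1\), every complex vector bundle is stably homogeneous. So some
stabilization has a non-negatively curved metric for which \(G\) acts
isometrically and is \emph{transitive} on a soul. González-Álvaro and Zibrowius
\cite{GZ} obtained the same conclusion for all real vector bundles over all
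simply connected compact homogeneous spaces of dimension at most seven.

Once \(c\geq 2\), higher Tor-groups contribute to \(\K^0\), and one would like to
know what they mean for curvature. The basic case is the group itself, where
\(\K^*(G)\cong\Tor_*^{\Rep G}(\ZZ,\ZZ)\) is an exterior algebra \cite{Ho}. For
\(G\) of even rank, the highest non-zero Tor-group is generated by the pullback
of the Bott class along a degree-one map to a sphere. Theorem~\ref{thm:main}
applies to the bundles representing this generator. So the behaviour just
described fails completely at the first opportunity: \(\SU(3)\) has \(c=2\) and
dimension eight.

The second line of work concerns obstructions. Özaydin and Walschap \cite{OW}
and Belegradek and Kapovitch \cite{BK1,BK2} found many bundles without
non-negative curvature, all over manifolds with infinite fundamental group. Over
simply connected manifolds, the restrictions we are aware of involve additional
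data, such as the metric on the soul \cite{Ta} or a given action of cohomogeneity
one \cite{GVWZ}. The positive results rest on Lie group constructions; see
\cite{Ri,GrZ,GZ,AGZ} and, recently, \cite{Sh}.

The obstruction in Theorem~\ref{thm:main} is not a topological restriction on
group actions. It even disappears when the curvature bound is relaxed by an
arbitrarily small amount:

\begin{prop}\label{prop:examples}
  Let \(G\) be a compact simply connected Lie group of even dimension \(d\),
  acting on itself by conjugation and equipped with a bi-invariant metric.
  \begin{compactenum}[(a)]
  \item There is an equivariant oriented bundle of rank \(d\) over \(G\) with
    non-zero rational Euler class. If \(4\) divides \(d\), there is an
    equivariant bundle whose only non-zero rational Pontryagin class of positive
    degree lies in degree \(d\).
  \item For every \(\delta>0\), each of these bundles has a complete
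    \(G\)-invariant metric of curvature at least \(-\delta\) whose zero section
    is totally geodesic and isometric to \(G\).
  \end{compactenum}
\end{prop}

\bigskip

We will deduce Theorem~\ref{thm:main} from a more general statement. By a
\textbf{characteristic number} of an oriented vector bundle over a closed
oriented manifold we mean the integral of a polynomial in its Pontryagin classes
and its Euler class.

\begin{thm}\label{thm:general}
  Let \(G\) be a compact simply connected Lie group of rank two, or a power of
  \(\SU(2)\). Let \(N\) be a complete open manifold of non-negative curvature
  homotopy equivalent to \(G\), and let \(S\) be a soul. If the normal bundle of
  \(S\) has a non-zero characteristic number, then every circle of isometries of
  \(N\) that preserves \(S\) acts trivially on \(S\).
\end{thm}

Besides Theorem~\ref{thm:main}, this covers the bundles of rank \(\dim G\) with
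non-zero Euler number over \(S^3\times S^3\), \(\SU(3)\), \(\Sp(2)\) and
\(\mathrm G_2\); see Corollary~\ref{cor:bundles}. For an arbitrary simply
connected group \(G\), we obtain the same conclusion for circles that act on the
soul by two-sided translations (Proposition~\ref{prop:translations}). There is
also a version for closed manifolds:

\begin{thm}\label{thm:closed}
  Let \(Q\) be the unit sphere bundle of an oriented rank-six bundle over
  \(S^3\times S^3\) with non-zero Euler class. For any metric of non-negative
  curvature on \(Q\), the isometry group has rank at most one, and every
  non-zero Killing field is nowhere vanishing.
\end{thm}

The manifold \(Q\) is simply connected. For a suitable choice of the bundle, it
has almost non-negatively curved metrics that are invariant under an effective
action of \(\SO(3)\times\SO(3)\).

These results do not settle the converse soul question. We do not know whether
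the bundles of Theorem~\ref{thm:main}, or the manifold \(Q\), admit non-negative
curvature at all. What Theorem~\ref{thm:main} shows is that either the stable
converse soul question has a negative answer over \(\SU(3)\), or a positive
answer needs metrics with no continuous symmetry along the soul.

The idea of the proof is that a circle action produces an infinite fundamental
group inside a simply connected soul. A non-zero characteristic number forces
the action to have a fixed set \(F\). For the groups in
Theorem~\ref{thm:general}, the fixed set of any non-trivial action has positive
first Betti number (Proposition~\ref{prop:betti}). For the simple groups of rank
two, this is a consequence of Steenrod operations, in the spirit of \cite{Hs}.
As \(F\) is totally geodesic, it then carries parallel vector fields, and the
normal bundle of the soul is flat in their direction. So the equivariant
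characteristic classes, restricted to \(F\), are killed by certain derivations
of \(\H^*(F)\) (Proposition~\ref{prop:key}). This use of derivations is modelled
on \cite{BK2}. Finally, equivariant classes with this property integrate to zero
over the soul (Proposition~\ref{prop:integral}).

\renewcommand{\contentsname}{Overview}
{\small\tableofcontents}

\section{Souls}

This section contains the geometric input. Cohomology is taken with real
coefficients unless stated otherwise, and \(b_1\) denotes the first real Betti
number.

\subsection{Invariant souls and flat planes}

Let \(N\) be a complete open manifold of non-negative sectional curvature. We
use the following results of Cheeger and Gromoll \cite{CG}.
\begin{compactenum}[(S1)]
\item A soul \(S\) is a closed totally geodesic submanifold, and the inclusion
  \(S\hookrightarrow N\) is a homotopy equivalence. We write \(\nu\) for the
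  normal bundle.
\item A plane spanned by a vector tangent to \(S\) and a vector normal to \(S\)
  has curvature zero \cite[Theorem~3.1]{CG}.
\item Every compact group of isometries preserves some soul \cite[\S\,6]{CG}.
\end{compactenum}
To obtain the soul in (S3), one starts the construction from the supremum of the
Busemann functions of all rays issuing from one orbit. This is an invariant
convex exhaustion, and the remaining steps are canonical.

The next observation is well known; see \cite{Wa,Ta}. We write \(R\) for the
curvature tensor of \(N\), with \(k(a,b):=R(a,b,b,a)\geq0\), and \(R^\nu\) for
the curvature of the normal connection.

\begin{lem}\label{lem:flat}
  If \(X\) and \(Y\) are tangent to \(S\) and \(k(X,Y)=0\), then
  \(R^\nu(X,Y)=0\).
\end{lem}
\begin{proof}
  Let \(V\) and \(W\) be normal vectors. As \(S\) is totally geodesic, \(R\)
  vanishes whenever exactly three of its arguments are tangent to \(S\).
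  Together with (S2), this gives
  \[
    k(X+\varepsilon V,Y+\varepsilon W)
    =k(X,Y)+2\varepsilon^2\bigl(R(X,Y,W,V)+R(X,W,Y,V)\bigr)+O(\varepsilon^3).
  \]
  For \(Z\) tangent to \(S\), the positive semi-definite quadratic form
  \(k(-,Z)\) vanishes at \(W\), so \(R(W,Z,Z,-)=0\). Polarizing in \(Z\) yields
  \(R(Y,W,X,V)=R(W,X,Y,V)\). The Bianchi identity then shows that
  \(R(X,Y,W,V)=2R(X,W,Y,V)\).

  So the coefficient of \(\varepsilon^2\) is \(3R(X,Y,W,V)\). If \(k(X,Y)=0\),
  this coefficient is non-negative for all \(V\) and \(W\). Replacing \(V\) by
  \(-V\), we see that it vanishes. Since \(S\) is totally geodesic,
  \(R(X,Y,W,V)=\langle R^\nu(X,Y)W,V\rangle\).
\end{proof}

\subsection{Horizontal classes}

Let \(F\) be a closed connected manifold of non-negative Ricci curvature. By
Bochner's theorem, every class in \(\H^1(F)\) is represented by a unique parallel
form. The parallel vector fields are commuting Killing fields, so the closure of
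the group they generate is a torus. The forms invariant under this torus compute
\(\H^*(F)\), and on these forms the contraction \(\iota_X\) with a parallel field
\(X\) anticommutes with \(d\). We therefore obtain graded derivations
\[
  \theta_X\colon \H^*(F)\to\H^{*-1}(F).
\]
They anticommute with one another.

\begin{defn}
  A class in \(\H^*(F)\) is \textbf{horizontal} if it is killed by \(\theta_X\)
  for every parallel field \(X\). The horizontal classes form a graded
  subalgebra \(A_F\).
\end{defn}

\begin{lem}\label{lem:horizontal}
  In this situation:
  \begin{compactenum}[(a)]
  \item Multiplication is an isomorphism
    \(\Lambda\H^1(F)\otimes A_F\to\H^*(F)\).
  \item If \(b_1(F)>0\), then \(A_F\) is zero in degree \(\dim F\).
  \item A closed form that is killed by \(\iota_X\) for all parallel \(X\)
    represents a horizontal class.
  \end{compactenum}
\end{lem}
\begin{proof}
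  Choose an orthonormal basis \(X_1,\dots,X_m\) of the parallel fields. Let
  \(a_1,\dots,a_m\) be the dual basis of \(\H^1(F)\), and put
  \(\theta_i:=\theta_{X_i}\), so that \(\theta_i(a_j)=\delta_{ij}\). Every class
  \(u\) has a unique expression \(u_0+a_1u_1\) with \(u_0,u_1\in\ker\theta_1\),
  given by \(u_1=\theta_1u\). The subalgebra \(\ker\theta_1\) contains
  \(a_2,\dots,a_m\) and is preserved by \(\theta_2,\dots,\theta_m\). So (a)
  follows by induction.

  If \(u\) is horizontal of degree \(\dim F\), then \(a_1u=0\), and hence
  \(u=\theta_1(a_1u)=0\). This is (b). A form as in (c) is invariant by Cartan's
  formula, so it can be used to compute \(\theta_X\).
\end{proof}

\subsection{Characteristic numbers of the normal bundle}

If a total space \(E\times\RR^k\) is non-negatively curved, the normal bundle of
its soul need not be stably equivalent to \(E\), because the soul need not be
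diffeomorphic to the base. The following lemma takes care of this.

\begin{lem}\label{lem:numbers}
  Let \(E\) be a vector bundle over a compact simply connected Lie group \(G\) of
  dimension \(d>0\). Let \(S\) be a soul of a complete non-negatively curved
  metric on \(N=E\times\RR^k\). Suppose that one of the following holds.
  \begin{compactenum}[(a)]
  \item The dimension \(d\) is divisible by four, \(p_{d/4}(E)\neq0\), and
    \(p_j(E)=0\) for \(0<j<d/4\).
  \item We have \(k=0\), \(\rank E=d\) and \(e(E)\neq0\).
  \end{compactenum}
  Then \(\nu\) has a non-zero characteristic number.
\end{lem}
\begin{proof}
  The projection to \(G\) restricts to a homotopy equivalence \(h\colon S\to G\).
  In particular, \(S\) is simply connected of dimension \(d\).

  In case (a), note that \(TS\oplus\nu=TN|_S\) is stably isomorphic to \(h^*E\),
  as \(G\) is parallelizable. The Hirzebruch class of \(E\) is
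  \(L(E)=1+s\,p_{d/4}(E)\) with \(s\neq0\). The signature of \(S\) agrees up to
  sign with that of \(G\), which is zero. So
  \[
    0=\int_S L(TS)=\int_S h^*L(E)\,L(\nu)^{-1}
     =s\int_S h^*p_{d/4}(E)+\int_S L(\nu)^{-1},
  \]
  and the last integral is a non-zero characteristic number of \(\nu\).

  In case (b), the soul and the zero section both generate
  \(\H_d(N;\ZZ)\cong\ZZ\). Their self-intersection numbers therefore agree, and
  these are the Euler numbers of \(\nu\) and of \(E\).
\end{proof}

\section{Circle actions}

We now turn to the topological input. Throughout, \(K\) is the circle group, and
\(\H^*(BK)=\RR[t]\) with \(t\) of degree two.

\subsection{Localization}

Let \(K\) act smoothly on a closed manifold \(S\), with fixed set \(F\). We
recall some standard facts; see \cite[Chapter~VII]{Br}, \cite{AP} and
\cite[Chapter~7]{BGV}.
\begin{compactenum}[(L1)]
\item The restriction \(\H_K^*(S)\to\H^*(F)[t]\) becomes an isomorphism after
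  inverting \(t\).
\item If \(S\) is oriented, then for every \(\omega\in\H_K^*(S)\)
  \[
    \int_S\omega=\sum_{F_0}\int_{F_0}\frac{\omega|_{F_0}}{e_K(F_0)} .
  \]
  The sum is over the components of \(F\), and \(e_K(F_0)\) is the equivariant
  Euler class of the normal bundle of \(F_0\) in \(S\).
\item We have \(\dim\H^*(F)\leq\dim\H^*(S)\), with equality if and only if
  \(\H_K^*(S)\to\H^*(S)\) is surjective. In that case the restriction in (L1) is
  injective, and the sums of the even Betti numbers of \(S\) and \(F\) agree.
\item Let \(C\subset K\) be the subgroup of prime order \(p\). Then
  \(\dim\H^*(S^C;\FF_p)\leq\dim\H^*(S;\FF_p)\). If equality holds, then
  \(\H^*_C(S;\FF_p)\) surjects onto \(\H^*(S;\FF_p)\) and injects into
  \(\H_C^*(S^C;\FF_p)\).
\end{compactenum}

For the rest of this section, \(G\) is one of the groups in
Theorem~\ref{thm:general}, of rank \(n\) and dimension \(d\), and \(S\) is a
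closed manifold homotopy equivalent to \(G\). So \(\H^*(S)\) is an exterior
algebra \(\Lambda(x_1,\dots,x_n)\). There are two cases.
\begin{compactitem}
\item If \(G=\SU(2)^n\), all \(x_i\) have degree three.
\item If \(G\) is \(\SU(3)\), \(\Sp(2)\) or \(\mathrm G_2\), put \(p=2\), \(3\)
  or \(5\), respectively. Then \(x_1\) and \(x_2\) have degrees \(3\) and
  \(2p+1\), and \(d=2p+4\). Moreover,
  \begin{equation}\label{eq:steenrod}
    \H^*(G;\FF_p)=\Lambda(x,P^1x)\quad\text{with } \deg x=3,
  \end{equation}
  where \(P^1\) means \(\mathrm{Sq}^2\) for \(p=2\); see \cite{MT}.
\end{compactitem}

\begin{lem}\label{lem:formal}
  Suppose that \(K\) acts smoothly on \(S\) with non-empty fixed set \(F\). Then
  the \(x_i\) lift to classes \(\tilde x_i\), and
  \(\H_K^*(S)=\RR[t]\otimes\Lambda(\tilde x_1,\dots,\tilde x_n)\). The set \(F\)
  is connected, and \(\H^*(F)\) is an exterior algebra on \(n\) homogeneous
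  generators of odd degree.
\end{lem}
\begin{proof}
  In both cases, \(\H^*(S)\) has no non-zero classes of positive even degree
  below the degree of a generator. In the Serre spectral sequence of the Borel
  construction, a differential on \(x_i\) can therefore only hit the bottom row.
  That row survives because there is a fixed point. So the \(x_i\) lift. The
  lifts have odd degree and hence square to zero, and the first claim follows
  from the Leray--Hirsch theorem.

  Setting \(t=1\) in (L1) gives an isomorphism of \(\ZZ/2\)-graded algebras
  \(\Lambda(\tilde x_1,\dots,\tilde x_n)\cong\H^*(F)\). This algebra is local, so
  \(F\) is connected. Its space of indecomposables is odd and has dimension
  \(n\). Homogeneous lifts of a homogeneous basis of this space generate
  \(\H^*(F)\), and they do so freely because \(\dim\H^*(F)=2^n\).
\end{proof}

As \(F\) is orientable, the product of these generators has degree \(\dim F\).

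\subsection{The fixed set has positive first Betti number}

\begin{prop}\label{prop:betti}
  If \(K\) acts smoothly and non-trivially on \(S\), and if the fixed set \(F\)
  is non-empty, then \(b_1(F)>0\).
\end{prop}
\begin{proof}
  Assume that \(b_1(F)=0\). If \(G=\SU(2)^n\), each of the \(n\) generators of
  \(\H^*(F)\) has degree at least three. So \(\dim F\geq 3n=d\), and the action
  is trivial.

  Now let \(G\) be simple of rank two. Dividing by the kernel of the action, we
  may assume that \(K\) acts effectively. Let \(C\subset K\) have order \(p\),
  and put \(F':=S^C\). This is a proper submanifold of \(S\), on which \(K\) acts
  with fixed set \(F\). By Lemma~\ref{lem:formal}, (L3), (L4) and
  \eqref{eq:steenrod},
  \[
    4=\dim\H^*(F)\leq\dim\H^*(F')\leq\dim\H^*(F';\FF_p)
     \leq\dim\H^*(S;\FF_p)=4 .
  \]
  So equality holds throughout. The first inequality already holds for the
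  component of \(F'\) that contains \(F\), so \(F'\) is connected. Its real and
  mod-\(p\) Betti numbers agree in each degree. In particular, \(F'\) is
  orientable: this is automatic for odd \(p\), and for \(p=2\) it follows by
  looking at the top degree.

  The dimension of \(F\) is even and positive, and \(F\) has even codimension in
  \(F'\). So \(\dim F'\) is even, positive, and at most \(2p+2\). By (L3) for
  the action on \(F'\), the even Betti numbers of \(F'\) add up to two. Hence
  \(F'\) has a homogeneous cohomology basis in degrees
  \[
    0,\quad d_1,\quad d_2,\quad \dim F',
  \]
  with \(d_1\leq d_2\) odd and, by Poincaré duality, \(d_1+d_2=\dim F'\). Again
  by (L3), the group \(\H^1(F')=\H^1_K(F')\) embeds into \(\H^1(F)=0\). Thus
  \(d_1\geq3\) and \(d_2\leq 2p-1\). We conclude that
  \[
    \H^j(F';\FF_p)=0\quad\text{for } j=1,\ 2 \text{ and } 2p+1 .
  \]

  By (L4), the class \(x\) of \eqref{eq:steenrod} lifts to a class
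  \(\tilde x\in\H^3_C(S;\FF_p)\). After subtracting a class pulled back from
  \(BC\), we may assume that \(\tilde x\) vanishes at a point of \(F'\). Its
  restriction to \(BC\times F'\) is then of the form \(1\times b\), with
  \(b\in\H^3(F';\FF_p)\). So \(P^1\tilde x\) restricts to \(1\times P^1b=0\). The
  injectivity in (L4) gives \(P^1\tilde x=0\), and hence \(P^1x=0\). This
  contradicts \eqref{eq:steenrod}.
\end{proof}

\begin{rem}
  The proposition depends on more than rational cohomology. The manifold
  \(S^3\times S^5\) has the rational cohomology of \(\SU(3)\), but it has a
  circle action with fixed set \(S^3\times S^3\). Nor does the proposition hold
  for all Lie groups: \(\Spin(8)\) is diffeomorphic to \(\Spin(7)\times S^7\),
  and so it has a circle action with fixed set \(\Spin(7)\times S^5\).
\end{rem}

\subsection{Horizontal classes integrate to zero}

\begin{prop}\label{prop:integral}
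  Let \(K\) act smoothly on \(S\) with non-empty fixed set \(F\). Suppose that
  \(b_1(F)>0\) and that \(F\) is equipped with a metric of non-negative Ricci
  curvature. If \(\omega\in\H_K^d(S)\) restricts to an element of \(A_F[t]\),
  then \(\int_S\omega=0\).
\end{prop}

The formula (L2) alone does not prove this, because the Euler class in its
denominator need not be horizontal.

\begin{proof}
  Suppose first that \(n=2\). The even part of \(\H^*(F)\) then lies in degrees
  \(0\) and \(\dim F\), and \(d\) is even. By Lemma~\ref{lem:horizontal}\,(b),
  the restriction of \(\omega\) to \(F\) is a multiple of \(t^{d/2}\).
  Restriction is injective, so \(\omega\) itself is a multiple of \(t^{d/2}\),
  and its integral is zero.

  Now let \(G=\SU(2)^n\). We use (L1) to identify \(\H^*(F)[t^{\pm1}]\) with the
  exterior algebra on \(\tilde x_1,\dots,\tilde x_n\) over \(\RR[t^{\pm1}]\). For
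  degree reasons, all monomials in the \(\tilde x_i\) other than
  \(\tilde x_1\cdots\tilde x_n\) integrate to zero over \(S\). So it suffices to
  show that this top monomial does not occur in any element of \(A_F[t]\).

  Write
  \[
    \tilde x_i=t\,a_i+b_i\quad\text{with } a_i\in\H^1(F),\ b_i\in\H^3(F).
  \]
  The elements \(a_i+b_i\) generate \(\H^*(F)\), so the \(a_i\) span
  \(\H^1(F)\). After a linear change of the \(\tilde x_i\), we may assume that
  \(a_1,\dots,a_m\) is a basis of \(\H^1(F)\) and that \(a_j=0\) for \(j>m\).
  Here \(m=b_1(F)\geq1\).

  By Lemma~\ref{lem:horizontal}\,(a), \(A_F\) is isomorphic to the quotient of
  \(\H^*(F)\) by the ideal generated by \(\H^1(F)\). It is therefore generated in
  degree three, and
  \[
    \H^3(F)=\Lambda^3\H^1(F)\oplus A_F^3 .
  \]
  Decompose \(b_i=\tau_i+y_i\) accordingly. The elements \(a_i+y_i\) form a basis
  of the space \(\H^1(F)\oplus A_F^3\) of indecomposables. Hence
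  \(y_{m+1},\dots,y_n\) is a basis of \(A_F^3\). Subtracting linear combinations
  of \(\tilde x_{m+1},\dots,\tilde x_n\) from \(\tilde x_1,\dots,\tilde x_m\), we
  may also assume that \(y_i=0\) for \(i\leq m\).

  The elements \(\tilde x_i=ta_i+\tau_i\) with \(i\leq m\) now lie in
  \((\Lambda\H^1(F))[t^{\pm1}]\). They generate this algebra over
  \(\RR[t^{\pm1}]\), as they do so modulo decomposables. So each \(\tau_j\) is a
  polynomial in \(\tilde x_1,\dots,\tilde x_m\) alone. The algebra \(A_F[t]\) is
  spanned over \(\RR[t]\) by the products
  \[
    \prod_{j\in J}y_j=\prod_{j\in J}(\tilde x_j-\tau_j),
    \qquad J\subseteq\{m+1,\dots,n\}.
  \]
  Expand such a product. A monomial that involves all of
  \(\tilde x_{m+1},\dots,\tilde x_n\) can only arise if \(J=\{m+1,\dots,n\}\) and
  the first summand is chosen in each factor. That monomial is
  \(\tilde x_{m+1}\cdots\tilde x_n\), and it is not the top monomial because
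  \(m\geq1\).
\end{proof}

\section{The proof}

The link between the two previous sections is the following statement, which
holds for arbitrary souls. An \textbf{equivariant characteristic class} of an
oriented equivariant bundle is a polynomial in its equivariant Pontryagin classes
and its equivariant Euler class.

\begin{prop}[arbitrary souls]\label{prop:key}
  Let \(N\) be a complete open manifold of non-negative curvature, and let \(S\)
  be a soul with oriented normal bundle \(\nu\). Let \(K\) act on \(N\) by
  isometries that preserve \(S\), and let \(F\) be a component of \(S^K\). Then
  \(F\) is non-negatively curved, and every equivariant characteristic class of
  \(\nu\) restricts to an element of \(A_F[t]\).
\end{prop}
\begin{proof}
  The submanifold \(F\) is totally geodesic in \(S\), and hence in \(N\). So it
  is non-negatively curved. If \(X\) is a parallel field on \(F\), then
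  \(k(X,Y)=0\) for all \(Y\) tangent to \(F\). By Lemma~\ref{lem:flat}, the
  curvature \(R^\nu\) of \(\nu|_F\) satisfies \(\iota_XR^\nu=0\).

  The normal connection is \(K\)-invariant, and \(K\) acts trivially on \(F\). So
  the infinitesimal action on \(\nu|_F\) is a parallel endomorphism \(B\). By
  equivariant Chern--Weil theory \cite[\S\,7.1]{BGV}, an equivariant
  characteristic class is represented over \(F\) by a form \(P(R^\nu+tB)\), where
  \(P\) is an invariant polynomial and we have absorbed a sign into \(B\). The
  coefficients of the powers of \(t\) in this form are closed, and they are
  killed by \(\iota_X\). Lemma~\ref{lem:horizontal}\,(c) completes the proof.
\end{proof}

Every characteristic number of \(\nu\) is the integral of an equivariant
characteristic class \(\omega\in\H_K^{\dim S}(S)\). By (L2), all of these numbers
vanish if \(K\) has no fixed points on \(S\). We first treat the actions on Lie
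groups that arise in the construction of biquotients.

\begin{prop}[two-sided translations]\label{prop:translations}
  In the situation of Proposition~\ref{prop:key}, suppose that \(S\) is
  equivariantly diffeomorphic to a compact simply connected Lie group \(G\), with
  a non-trivial action of the form \(z\cdot g=a(z)\,g\,b(z)^{-1}\) for
  homomorphisms \(a,b\colon K\to G\). Then all characteristic numbers of \(\nu\)
  vanish.
\end{prop}
\begin{proof}
  We may assume that there is a fixed point \(g_0\). Right translation by
  \(g_0^{-1}\) identifies the action with conjugation by \(a\), so \(a\) is
  non-trivial. The fixed set is the centralizer \(F\) of the circle \(a(K)\).
  This is a compact connected group whose centre contains a circle, so
  \(b_1(F)>0\).

  Left translations identify the normal bundle of \(F\) in \(G\) equivariantly
  with the product of \(F\) and a representation of \(K\). Hence \(e_K(F)\) is a
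  non-zero multiple of a power of \(t\). By Proposition~\ref{prop:key} and
  Lemma~\ref{lem:horizontal}\,(b), the restriction of an equivariant
  characteristic class to \(F\) has no component in \(\H^{\dim F}(F)[t]\). So the
  right-hand side of (L2) is zero.
\end{proof}

For the groups of Theorem~\ref{thm:general}, the results of Section~2 allow us to
drop all assumptions on the action.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Suppose that a circle \(K\) of isometries preserves \(S\) and acts
  non-trivially on it. The soul is simply connected, so \(\nu\) is orientable.
  Choose an equivariant characteristic class \(\omega\in\H_K^d(S)\) of \(\nu\)
  with \(\int_S\omega\neq0\).

  By (L2), the fixed set \(F\) is non-empty. It is connected by
  Lemma~\ref{lem:formal}, and \(b_1(F)>0\) by Proposition~\ref{prop:betti}. By
  Proposition~\ref{prop:key}, it is non-negatively curved, and \(\omega|_F\) lies
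  in \(A_F[t]\). Proposition~\ref{prop:integral} now gives \(\int_S\omega=0\), a
  contradiction.
\end{proof}

\begin{cor}\label{cor:bundles}
  Let \(G\) be as in Theorem~\ref{thm:general}, and let \(E\) and \(k\) satisfy
  one of the two conditions of Lemma~\ref{lem:numbers}. Then, for every complete
  metric of non-negative curvature on \(E\times\RR^k\), every compact connected
  group of isometries fixes a soul pointwise.
\end{cor}
\begin{proof}
  By (S3), the group preserves a soul \(S\). By Lemma~\ref{lem:numbers} and
  Theorem~\ref{thm:general}, each of its circle subgroups acts trivially on
  \(S\). The union of the circle subgroups of a non-trivial compact connected Lie
  group is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The real cohomology of \(\SU(3)\) lies in degrees \(0,3,5,8\), and that of
  \(\SU(2)^4\) lies in degrees \(0,3,6,9,12\). So the Pontryagin classes of
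  positive degree below \(\dim G\) vanish automatically, and condition (a) of
  Lemma~\ref{lem:numbers} holds. Apply Corollary~\ref{cor:bundles}.
\end{proof}

It remains to construct the equivariant examples.

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
  Let \(\mathfrak g\) be the Lie algebra of \(G\), and let \(\Sigma\) be the unit
  sphere in \(\mathfrak g\oplus\RR\). Collapsing the complement of a small
  invariant ball around the identity gives a smooth equivariant map
  \(f\colon G\to\Sigma\) of degree one.

  The bundle \(f^*T\Sigma\) has Euler number two. As \(G\) is simply connected,
  its action lifts to the half-spinor bundle \(\Delta^+\) of \(\Sigma\). This
  bundle represents the Bott class, so \(c_{d/2}(\Delta^+)\neq0\). If \(4\)
  divides \(d\), the underlying real bundle has
  \(p_{d/4}=\pm2c_{d/2}\neq0\), and its lower Pontryagin classes vanish. The
  pullback \(f^*\Delta^+\) completes the proof of (a).

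  For (b), let \(P\to G\) be the oriented orthonormal frame bundle of one of
  these bundles, with structure group \(\SO(r)\), and choose a \(G\)-invariant
  connection. Give \(P\) the connection metric whose fibres carry a small
  multiple of a bi-invariant metric. As the fibres shrink, the lower curvature
  bound tends to zero \cite[Theorem~0.18]{FY}. By O'Neill's formula, the quotient
  metric on \((P\times\RR^r)/\SO(r)\) has the same lower bound. It is complete and
  \(G\)-invariant, and its zero section is totally geodesic and isometric to
  \(G\).
\end{proof}

\section{Closed manifolds}

In this last section we prove Theorem~\ref{thm:closed}. The role of the
characteristic number is now played by a secondary product.

Let \(\Omega\) be a commutative differential graded algebra over \(\RR\), and let
\(a\) and \(b\) be cohomology classes of odd degree with \(ab=0\). Choose cocycles
\(\alpha\) and \(\beta\) representing them, and choose \(\zeta\) with
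\(d\zeta=\alpha\beta\). Since \(\alpha^2=\beta^2=0\), the element
\(\alpha\beta\zeta\) is a cocycle. We put
\[
  \mu(a,b):=[\alpha\beta\zeta].
\]

\begin{lem}\label{lem:mu}
  The class \(\mu(a,b)\) is independent of all choices, and is therefore natural.
  It vanishes if one of \(a\) and \(b\) is a multiple of the other by a class of
  even degree.
\end{lem}
\begin{proof}
  Changing \(\zeta\) by a cocycle changes \(\mu(a,b)\) by a multiple of \(ab=0\).
  If \(\alpha\) is replaced by \(\alpha+d\eta\), we may replace \(\zeta\) by
  \(\zeta+\eta\beta\). The product then changes by
  \(d\eta\,\beta\zeta=d(\eta\beta\zeta)\), where we have used \(\beta^2=0\). The
  argument for \(\beta\) is the same. For the last claim, choose one cocycle to
  be a multiple of the other, so that \(\alpha\beta=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
  By the Gysin sequence, \(\H^j(Q)=0\) for \(j=1,2,4,5,6\), and \(\H^3(Q)\) has a
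  basis \(x,y\) pulled back from \(S^3\times S^3\). To compute \(\mu(x,y)\), we
  can take \(\zeta\) to be a non-zero multiple of a global angular form.
  Integration along the fibre then gives
  \begin{equation}\label{eq:massey}
    \int_Q\mu(x,y)\neq0 .
  \end{equation}

  Fix a metric of non-negative curvature on \(Q\), and let \(T\) be a maximal
  torus of its isometry group, with Lie algebra \(\mathfrak t\). In the Serre
  spectral sequence of the Borel construction, the only differential that can be
  non-zero on \(x\) or \(y\) is \(d_4\). From \(xy=0\) we obtain
  \[
    d_4(x)\,y-d_4(y)\,x=0\quad\text{in}\quad
    E_4^{4,3}=\H^4(BT)\otimes\H^3(Q).
  \]
  So \(d_4(x)=d_4(y)=0\), and \(x\) and \(y\) lift to classes
  \(\tilde x,\tilde y\in\H_T^3(Q)\). The group \(\H_T^6(Q)\) is a quotient of
  \(\H^6(BT)\), so \(\tilde x\tilde y\) is the image of a homogeneous cubic
  polynomial \(\gamma\) on \(\mathfrak t\).

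  We claim that \(\gamma(\xi)=0\) implies \(\xi=0\). This proves the theorem.
  Indeed, a real cubic form in two or more variables has a non-trivial zero, so
  \(\dim T\leq1\). Moreover, every Killing field is conjugate to some
  \(\xi\in\mathfrak t\). If \(\xi\) vanishes at a point, then the odd classes
  \(\tilde x\) and \(\tilde y\) restrict to zero at that point, equivariantly for
  the torus generated by \(\xi\). So \(\gamma(\xi)=0\).

  To prove the claim, suppose that \(\gamma(\xi)=0\) and \(\xi\neq0\). We restrict
  the Cartan model to the line through \(\xi\). That is, we work in the algebra
  of polynomials in \(t\) whose coefficients are \(T\)-invariant forms, with
  differential \(d-t\iota_\xi\). In its cohomology we have
  \(\tilde x\tilde y=0\), so \(\mu(\tilde x,\tilde y)\) is defined. This class
  reduces to \(\mu(x,y)\) modulo \(t\), so its integral is non-zero by
  \eqref{eq:massey}. The localization formula holds for the zero set of \(\xi\)
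  \cite[Theorem~7.13]{BGV}. Hence there is a component \(F\) of this zero set
  such that
  \[
    \mu(a,b)\neq0\quad\text{in }\H^*(F)[t^{\pm1}],
    \qquad\text{where } a:=\tilde x|_F \text{ and } b:=\tilde y|_F .
  \]
  Write \(a=ta_1+a_3\) and \(b=tb_1'+b_3\), with \(a_1,b_1'\in\H^1(F)\) and
  \(a_3,b_3\in\H^3(F)\). Note that \(F\) is totally geodesic, and therefore
  non-negatively curved.

  Suppose that \(a_1\neq0\). Choose a parallel field \(X\) on \(F\) with
  \(\theta_X(a_1)=1\), and extend \(\theta_X\) linearly over \(\RR[t^{\pm1}]\).
  Then \(\theta_X(a)=t+\theta_X(a_3)\) is a unit, as \(\theta_X(a_3)\) is
  nilpotent. Applying \(\theta_X\) to \(ab=0\) gives
  \[
    b=a\cdot\theta_X(b)\,\theta_X(a)^{-1}.
  \]
  So \(\mu(a,b)=0\) by Lemma~\ref{lem:mu}, a contradiction. The case
  \(b_1'\neq0\) is symmetric.

  Thus \(a\) and \(b\) lie in \(\H^3(F)\). By naturality, \(\mu(a,b)\) lies in
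  \(\H^{11}(F)\). As it is non-zero, \(F\) has dimension eleven. So \(F=Q\) and
  \(\xi=0\), which is the desired contradiction.
\end{proof}

\begin{rem}
  Take for \(Q\) the sphere bundle of \(f^*T\Sigma\) in the proof of
  Proposition~\ref{prop:examples}, with \(G=\SU(2)^2\). Replacing \(\RR^6\) by
  \(S^5\) in that proof gives metrics on \(Q\) with bounded diameter and with
  lower curvature bounds tending to zero. They are invariant under an effective
  action of \(\SO(3)\times\SO(3)\). By Theorem~\ref{thm:closed}, no metric of
  non-negative curvature on \(Q\) is invariant under any effective action of a
  two-dimensional torus.
\end{rem}

\end{document}
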